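# Scale space consistency of the jump penalized regressogram – a proof by counting jumps

Claude

*Autonomous unpublished manuscript*

**Abstract:** Boysen, Liebscher, Munk and Wittich showed that the jump penalized least squares estimates, viewed as a function of the inverse smoothing parameter, converge almost surely in the Skorokhod topology to the scale space of the signal. We give a short proof of this theorem in full generality. It uses neither epi-convergence nor compactness in a function space. The number of jumps is monotone along the scale space, is preserved in the limit, and identifies that limit. The required time change can therefore be written down directly. The accompanying consistency results for a single estimate are also recovered.

## 1. Introduction

The regressogram of [10] replaces the data on each interval of a partition by their average. One way to let the data choose the partition is to charge a fixed price per jump. Consistency of the resulting estimator was first addressed in [8] and then developed in [3] and [2], the latter with rates. Multivariate signals are treated in [5].

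The observations are

$$Y_{i,n}=n\int_{(i-1)/n}^{i/n}f(u)\,du+\xi_{i,n}\qquad(i=1,\dots,n),\tag{1}$$

with signal $f\in L^2([0,1))$ and noise $\xi_{i,n}$. An estimate is any minimizer $u\in\mathbb R^n$ of

$$H_\gamma(u,Y_n)=\gamma\,\#\{i<n:u_i\ne u_{i+1}\}+\frac1n\sum_{i=1}^n(u_i-Y_{i,n})^2 .\tag{2}$$

In the scale space approach of [4], one studies the estimates for all $\gamma$ at once. The main result of [3], Theorem 4 there and here, says that this random family converges to the corresponding family for $f$.

The only earlier proof we know is the one in [3]. It first obtains convergence at a fixed scale from epi-convergence in $L^2$, relative compactness of the set of all regressograms of $f$, and the Hausdorff topology on jump sets. It then verifies a compactness criterion in Skorokhod space for the empirical scale spaces. Altogether it rests on Lemmas 3–12 of that paper.

We replace this by two observations. First, the jumps of optimal estimates cannot merge or escape to the boundary as $n\to\infty$, since the limit would then achieve the same fit with a smaller penalty. A single inequality proves this together with the optimality of the limit. Second, under the hypotheses of the theorem, a minimizer of the limit problem is determined by its number of jumps alone. It is thus enough to align the scales at which this monotone integer reaches given values. The only compactness needed is that of closed bounded sets in $\mathbb R^k$.

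Several ingredients are known. The reduction to partitions and the continuity of reduced functionals are studied, within a $\Gamma$-convergence analysis, in [9]. Compactness of jump configurations is used in [2] for the existence of minimizers. The bounds (4) and (5) below appear, up to constants, in [3]. So does the description of the optimal value as an envelope of lines, which together with the monotonicity of the number of jumps also underlies path algorithms such as [7]. Comparison with a fixed competitor is the classical device of [11]. We prove all that we need of these facts.

Section 2 fixes the assumptions and Section 3 states the results, numbered as in [3]. The main theorem is proved in Sections 4.1 and 4.3. Section 4.2 and the Appendix concern a single estimate and are not needed for it.

## 2. Model assumptions

Write $L^2=L^2([0,1))$, with norm $\|\cdot\|$. Let $D$ be the space of càdlàg functions on $[0,1]$ that are left continuous at $1$, and $S\subset D$ the set of step functions. The jump set of $g\in S$ is $J(g)\subset(0,1)$. Vectors are turned into step functions by $\iota^n(u)=\sum_i u_i\mathbf 1_{[(i-1)/n,i/n)}$. Given possibly random $\gamma_n>0$, we let $\hat f_n$ be any element of $\iota^n(\operatorname{argmin}H_{\gamma_n}(\cdot,Y_n))$.

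The following condition is in force throughout. It is Condition (A) of [3] without the independence requirement, which we do not use.

(A) *There are numbers $\beta_n>0$ with $\beta_n/n\to0$ such that, almost surely, for all large $n$,*

$$\max_{1\le i\le j\le n}\frac{(\xi_{i,n}+\dots+\xi_{j,n})^2}{j-i+1}\le\beta_n .$$

The space $D$ carries the Skorokhod metric

$$\rho_S(g,h)=\inf_\lambda\max\{\mathrm L(\lambda),\|g\circ\lambda-h\|_\infty\},\qquad \mathrm L(\lambda)=\sup_{s<t}\Big|\log\frac{\lambda(t)-\lambda(s)}{t-s}\Big|,$$

where $\lambda$ runs through the increasing homeomorphisms of $[0,1]$. For a metric space $(\Theta,\rho)$, the càdlàg paths $[0,\infty)\to\Theta$ form the space $D([0,\infty),\Theta)$ with the $J_1$ topology. We use only the usual description of this topology by time changes [6, Chapter 3, Proposition 5.3]. It gives $x_n\to x$ whenever, for arbitrarily large $T$, there are increasing homeomorphisms $\lambda_n$ of $[0,T]$ with

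$$\sup_{\zeta\le T}|\lambda_n(\zeta)-\zeta|\to0,\qquad\sup_{\zeta\le T}\rho\big(x_n(\lambda_n(\zeta)),x(\zeta)\big)\to0 .\tag{3}$$

## 3. Consistency

For $\gamma>0$ the limit problem is to minimize

$$H^\infty_\gamma(g,f)=\gamma\,\#J(g)+\|f-g\|^2\qquad(g\in S).$$

For $\gamma=\infty$ no jumps are allowed, here or in (2), so the minimizer is the overall mean.

### 3.1. Convergence in $L^2$

**Theorem 1.** *Let $f\in L^2$ and $0<\gamma<\infty$, and let $H^\infty_\gamma(\cdot,f)$ have exactly one minimizer $f_\gamma$. If $\gamma_n\to\gamma$ almost surely, then $\|\hat f_n-f_\gamma\|\to0$ almost surely.*

To recover $f$ itself, the penalty has to vanish while still dominating the noise.

(H) *Almost surely, $\gamma_n\to0$ and $n\gamma_n/\beta_n\to\infty$.*

**Theorem 2.** *If $f\in L^2$ and (H) holds, then $\|\hat f_n-f\|\to0$ almost surely.*

### 3.2. Convergence in Skorokhod topology

**Theorem 3.** (i) *In Theorem 1 we also have $\rho_S(\hat f_n,f_\gamma)\to0$ almost surely.*

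(ii) *Let (H) hold. If $f$ is continuous on $[0,1]$, then $\|\hat f_n-f\|_\infty\to0$ almost surely. If $f\in D$ and $n\gamma_n\to\infty$ almost surely, then $\rho_S(\hat f_n,f)\to0$ almost surely.*

The condition $n\gamma_n\to\infty$ in the last statement is not listed in [3]. It follows from (H) whenever $\liminf\beta_n>0$, and it cannot be omitted in general. Indeed, take zero noise, $\beta_n=\gamma_n=n^{-2}$ and $f=\mathbf 1_{[1/2,1]}$. For odd $n\ge3$ the middle observation is $1/2$. Comparison with $u=Y_n$ shows that its fitted value is within $\sqrt{2/n}$ of $1/2$, so $\rho_S(\hat f_n,f)\not\to0$.

### 3.3. Convergence of the scale spaces

Put $\zeta=1/\gamma$. An *empirical scale space* $\hat\tau_n$ and a *deterministic scale space* $\tau$ are elements of $D([0,\infty),L^2)$ such that, for all $\zeta\ge0$,

$$\hat\tau_n(\zeta)\in\iota^n\big(\operatorname{argmin}H_{1/\zeta}(\cdot,Y_n)\big),\qquad\tau(\zeta)\in\operatorname{argmin}H^\infty_{1/\zeta}(\cdot,f).$$

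**Theorem 4.** *Let $f\in L^2$. Assume that $H^\infty_\gamma(\cdot,f)$ has exactly one minimizer for all $\gamma>0$ outside a countable set, and at most two for every $\gamma>0$. Then there is exactly one deterministic scale space $\tau$. Almost surely, every sequence of empirical scale spaces satisfies*

$$\hat\tau_n\longrightarrow\tau\quad\text{in }D([0,\infty),D)\text{ and in }D([0,\infty),L^2).$$

**Discussion.** Jump sets at different scales need not be nested [3], but the proof needs only that their sizes are ordered. The hypothesis of at most two minimizers serves one purpose: it excludes a further minimizer at a scale where $\tau$ switches. Ties in the empirical problem are harmless. The proof also shows that each switching point of $\tau$ is estimated consistently by the first $\zeta$ at which $\hat\tau_n$ has at least the corresponding number of jumps.

## 4. Proofs

**Notation and reduction to jump sets.** Fix an outcome for which the almost sure assumptions hold, and take $n$ large. From here on everything is deterministic. We handle both metrics at once by setting $d(g,h)=\|g-h\|+\rho_S(g,h)$.

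The letters $J,K$ denote finite subsets of $(0,1)$. Let $|I|$ be the length of an interval $I$ and $\mu_I(g)$ the mean of $g$ over $I$. Replacing $g$ by its mean on each interval cut out by $J$ gives $g_J$, the orthogonal projection of $g$ onto the step functions with jumps in $J$.

Put $y_n=\iota^n(Y_n)$, $\epsilon_n=\beta_n/n$ and $\Gamma_n=\{1/n,\dots,(n-1)/n\}$. A *grid interval* has its endpoints in $\Gamma_n\cup\{0,1\}$. For grid intervals $I$ and sets $J\subset\Gamma_n$,

$$|I|\,\big(\mu_I(y_n)-\mu_I(f)\big)^2\le\epsilon_n,\qquad\|(y_n)_J-f_J\|^2\le\epsilon_n(\#J+1).\tag{4}$$

The first bound restates (A), and the second follows by summation.

For $\zeta\ge0$ define

$$G(\zeta,J)=\zeta\|f_J\|^2-\#J,\qquad G_n(\zeta,J)=\zeta\|(y_n)_J\|^2-\#J .$$

Call $J$ *optimal at $\zeta$* if it maximizes $G(\zeta,\cdot)$, and *$n$-optimal at $\zeta$* if it maximizes $G_n(\zeta,\cdot)$ among subsets of $\Gamma_n$. For $\zeta>0$ and $g\in S$, Pythagoras' theorem gives

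$$\zeta H^\infty_{1/\zeta}(g,f)=\zeta\|f\|^2-G(\zeta,J(g))+\zeta\|g-f_{J(g)}\|^2 .$$

Moreover, deleting from $J$ a point at which $f_J$ does not jump raises $G$ by one. Hence the minimizers of $H^\infty_{1/\zeta}(\cdot,f)$ are exactly the $f_J$ with $J$ optimal, and for these $J(f_J)=J$. In the same way, the embedded minimizers of $H_{1/\zeta}(\cdot,Y_n)$ are the $(y_n)_J$ with $J$ $n$-optimal, and $J$ is their jump set. Both statements also hold at $\zeta=0$, where $\varnothing$ is the only maximizer.

### 4.1. Technical tools

If $J$ is $n$-optimal at $\zeta$, then $G_n(\zeta,J)\ge G_n(\zeta,\varnothing)\ge0$. By (4), this gives $\#J\le2\zeta\|f\|^2+2\zeta\epsilon_n(\#J+1)$, and so

$$\#J\le4\zeta\|f\|^2+1\qquad\text{whenever }\zeta\epsilon_n\le1/4 .\tag{5}$$

In the next two lemmas, $n$ may run through any infinite subset of $\mathbb N$.

**Lemma 1.** *Let $J_n=\{t_{n,1}<\dots<t_{n,k}\}\subset\Gamma_n$ with $k$ fixed and $t_{n,j}\to t_j$ for each $j$. Put $J=\{t_1,\dots,t_k\}\cap(0,1)$. Then $\|(y_n)_{J_n}\|\to\|f_J\|$.*

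*Proof.* Let $q(s,t)=(\int_s^tf)^2/(t-s)$ for $s<t$, and $q(t,t)=0$. By Cauchy–Schwarz, $0\le q(s,t)\le\int_s^tf^2$. Thus $q$ is continuous on $\{0\le s\le t\le1\}$, including the diagonal. With $t_{n,0}=t_0=0$ and $t_{n,k+1}=t_{k+1}=1$,

$$\|f_{J_n}\|^2=\sum_{j=0}^kq(t_{n,j},t_{n,j+1})\longrightarrow\sum_{j=0}^kq(t_j,t_{j+1})=\|f_J\|^2 .$$

By (4) we may replace $f_{J_n}$ by $(y_n)_{J_n}$. □

In particular, the lemma applies to the rounding $K^{(n)}=\{\lfloor nt\rfloor/n:t\in K\}$ of a fixed set $K$. For large $n$ this is a subset of $\Gamma_n$ with $\#K$ points.

**Lemma 2** (no jump is lost). *Let $\zeta_n\to\zeta\in[0,\infty)$, and let $J_n$ be $n$-optimal at $\zeta_n$. Then there is a set $J$, optimal at $\zeta$, such that along a subsequence*

$$\#J_n=\#J\qquad\text{and}\qquad d\big((y_n)_{J_n},f_J\big)\to0 .$$

*Proof.* By (5), $\#J_n$ is bounded. Pass to a subsequence along which $\#J_n=k$ is constant and the ordered points $t_{n,j}$ of $J_n$ converge. Define $t_j$ and $J$ as in Lemma 1, so that $\#J\le k$. For every $K$, that lemma yields

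$$G(\zeta,K)=\lim G_n(\zeta_n,K^{(n)})\le\lim G_n(\zeta_n,J_n)=G(\zeta,J)-(k-\#J).$$

Thus $J$ is optimal, and the choice $K=J$ shows that $\#J=k$.

Consequently $0<t_1<\dots<t_k<1$. No interval degenerates, so by (4) the $k+1$ levels of $(y_n)_{J_n}$ converge to those of $f_J$. Convergence of the levels and of the jump locations gives convergence in $L^2$. It also gives convergence in $\rho_S$: use the piecewise linear time change $t_j\mapsto t_{n,j}$, whose slopes tend to $1$. □

### 4.2. Consistency of the estimator

Here $\zeta_n=1/\gamma_n$ and $J_n=J(\hat f_n)$.

*Proof of Theorem 1 and Theorem 3, part* (i). By Lemma 2, every subsequence of $(\hat f_n)$ has a further subsequence converging in $d$ to a minimizer of $H^\infty_\gamma(\cdot,f)$. The only minimizer is $f_\gamma$. □

*Proof of Theorem 2.* Since $\zeta_n\epsilon_n\to0$, the bounds (4) and (5) give $\|\hat f_n-f_{J_n}\|\to0$. For every $K$, optimality and Lemma 1 give

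$$\|\hat f_n\|^2\ge\|(y_n)_{K^{(n)}}\|^2-\gamma_n\#K\longrightarrow\|f_K\|^2 .$$

Step functions are dense in $L^2$, so $\sup_K\|f_K\|=\|f\|$. Hence $\|f-f_{J_n}\|^2=\|f\|^2-\|f_{J_n}\|^2\to0$. □

### 4.3. Convergence of scale spaces

*Proof of Theorem 4.*

1\. *The limit path.* Let $a_k=\sup_{\#J=k}\|f_J\|^2\le\|f\|^2$ and

$$V(\zeta)=\sup_JG(\zeta,J)=\sup_{k\ge0}(\zeta a_k-k).$$

On $[0,T]$ only the terms with $k\le T\|f\|^2$ matter. Thus $V$ is convex and piecewise affine, and its corners $0<z_1<z_2<\cdots$ have no finite accumulation point. Put $z_0=0$. If there are only $m$ corners, read $z_{m+1}$, and below also $k_{m+1}$ and $z_{n,m+1}$, as $\infty$.

Each $G(\cdot,J)$ is an affine function lying below $V$. If it touches $V$ in $(z_i,z_{i+1})$, it agrees with $V$ on the closure of that interval. So the optimal sets are the same throughout $(z_i,z_{i+1})$. By the first hypothesis there is exactly one, say $K_i$. Put $k_i=\#K_i$.

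At $z_0$ the only optimal set is $K_0=\varnothing$. At a corner $z_i$, both $K_{i-1}$ and $K_i$ are optimal and the slope of $V$ increases, so

$$k_i-k_{i-1}=z_i\big(\|f_{K_i}\|^2-\|f_{K_{i-1}}\|^2\big)>0 .$$

By the second hypothesis no other set is optimal at $z_i$. In summary,

$$\text{a set that is optimal at some }\zeta\text{ is one of the }K_i,\quad\text{and}\quad k_0<k_1<\cdots.\tag{6}$$

Also, the only right continuous selection of minimizers is $\tau=f_{K_i}$ on $[z_i,z_{i+1})$, and it is càdlàg in both metrics.

2\. *The switching points.* Empirical scale spaces exist: choose one of the finitely many lines $G_n(\cdot,J)$ on each half-open affine piece of their upper envelope. Let $\hat\tau_n$ be any empirical scale space and $N_n(\zeta)=\#J(\hat\tau_n(\zeta))$. As $\hat\tau_n$ takes finitely many values, it is càdlàg in both metrics, and $N_n$ is right continuous.

The function $N_n$ is also nondecreasing. Indeed, let $\zeta<\zeta'$ and $\Delta=\|\hat\tau_n(\zeta')\|^2-\|\hat\tau_n(\zeta)\|^2$. Optimality at $\zeta$ and at $\zeta'$ gives

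$$\zeta\Delta\le N_n(\zeta')-N_n(\zeta)\le\zeta'\Delta,$$

which forces $\Delta\ge0$ and then $N_n(\zeta')\ge N_n(\zeta)$. With $z_{n,i}=\inf\{\zeta\ge0:N_n(\zeta)\ge k_i\}$ we therefore have

$$k_i\le N_n(\zeta)<k_{i+1}\qquad\text{for }\zeta\in[z_{n,i},z_{n,i+1}).\tag{7}$$

For fixed $\zeta\in(z_i,z_{i+1})$, Lemma 2 shows that $N_n(\zeta)=k_i$ for all large $n$. Applying this just left and just right of a corner gives $z_{n,i}\to z_i$. Clearly $z_{n,0}=0$.

3\. *The time change.* Fix $T>0$ that is not a corner. Let $\lambda_n$ interpolate linearly between the values $\lambda_n(z_i)=z_{n,i}$ for $z_i<T$ and $\lambda_n(T)=T$. For large $n$ this is an increasing homeomorphism of $[0,T]$ mapping $[z_i,z_{i+1})\cap[0,T]$ into $[z_{n,i},z_{n,i+1})$. It tends uniformly to the identity. By (3), it remains to prove

$$\sup_{\zeta\le T}d\big(\hat\tau_n(\lambda_n(\zeta)),\tau(\zeta)\big)\to0 .$$

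Suppose this fails. Only finitely many of the intervals $[z_i,z_{i+1})$ meet $[0,T]$. Hence there are $\delta>0$, a fixed $i$ and, along a subsequence, convergent points $\zeta_n\in[z_{n,i},z_{n,i+1})\cap[0,T]$ with

$$d\big(\hat\tau_n(\zeta_n),f_{K_i}\big)\ge\delta .$$

By Lemma 2, along a further subsequence $d(\hat\tau_n(\zeta_n),f_J)\to0$, where $J$ is optimal at $\lim\zeta_n$ and $\#J=N_n(\zeta_n)$. Now (7) gives $k_i\le\#J<k_{i+1}$, and (6) gives $J=K_i$. This is a contradiction. □

## Appendix: Uniform and Skorokhod consistency for vanishing penalty

For part (ii) of Theorem 3, [3] refers to the argument in [2]. We include a direct proof for completeness. Its two local modifications, splitting a plateau and sharing one between its neighbours, are those of [2, Lemma A.3].

Assume the hypotheses of either statement in Theorem 3(ii). A *plateau* is a maximal interval $[s,s')$ on which $\hat f_n$ is constant. Suppose $\hat f_n=a$ on a grid interval $W$. Changing the value on $W$ to $b$ changes the squared error by

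$$|W|\big\{(\mu_W(y_n)-b)^2-(\mu_W(y_n)-a)^2\big\}\tag{8}$$

and creates at most two jumps. Taking $b=\mu_W(y_n)$ gives $|W|(\mu_W(y_n)-a)^2\le2\gamma_n$. By (4) and $\epsilon_n=o(\gamma_n)$, for large $n$ and all such $W$,

$$|a-\mu_W(f)|\le2\sqrt{\gamma_n/|W|}.\tag{9}$$

Let $m_n$ be the length of a shortest plateau $I_n$, and put $v_n=\lceil n\sqrt{\gamma_n}\rceil/n$. Note that $v_n\to0$.

**Lemma 3.** $m_n/\gamma_n\to\infty$.

*Proof.* Otherwise, along a subsequence, $m_n=O(\gamma_n)$ and both endpoints of $I_n$ tend to some $x\in[0,1]$. With $x_n=\lfloor nx\rfloor/n$, set $A_n=I_n\cap[0,x_n)$ and $B_n=I_n\cap[x_n,1)$.

Suppose $B_n\neq\varnothing$ and $n$ is large. Then $x<1$, and $I_n$ has a right neighbour, which lies to the right of $x$. Let $b_n$ be its level. Let $W_n$ be its initial piece of length $v_n$, or the whole neighbour if that is shorter. Using (9) in the first case and (4) in the second,

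$$|b_n-\mu_{W_n}(f)|\le2\gamma_n^{1/4}+\sqrt{\epsilon_n/m_n}.$$

Since $\mu_{W_n}(f)\to f(x+)$, it follows that $m_n(b_n-f(x+))^2=o(\gamma_n)$. By (8) and (4), assigning the value $b_n$ to $B_n$ raises the squared error by at most

$$3\epsilon_n+3\int_{B_n}(f-f(x+))^2+3m_n(b_n-f(x+))^2 .$$

If $f$ is continuous, the integral is $o(m_n)$. Otherwise it is $o(m_n)+O(1/n)$, because the part of $B_n$ left of $x$ has length at most $1/n$, and in this case $n\gamma_n\to\infty$. Either way the increase is $o(\gamma_n)$.

Likewise, a nonempty $A_n$ lies left of $x$ and can be given the level of the left neighbour at cost $o(\gamma_n)$, using $f(x-)$. Together these changes remove a jump, which saves $\gamma_n$. This contradicts the minimality of $\hat f_n$. □

*Proof of Theorem 3, part* (ii). Put $w_n=\min(m_n,v_n)$. Then $w_n\to0$ and $w_n/\gamma_n\to\infty$. Every point of $[0,1)$ lies in a grid interval of length $w_n$ inside its own plateau. For continuous $f$, uniform convergence thus follows from (9) and uniform continuity.

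Now let $f\in D$ and $n\gamma_n\to\infty$. Given $\delta>0$, choose $h\in S$ with $\|f-h\|_\infty\le\delta$ [1, Section 12]. For $t\in J(h)\cup\{0,1\}$, at most one plateau endpoint lies at distance less than $w_n/2$ from $t$. Let $\lambda_n(t)$ be this endpoint if it exists, and $t$ otherwise. For large $n$, linear interpolation gives increasing homeomorphisms $\lambda_n$ of $[0,1]$ with $\mathrm L(\lambda_n)\to0$.

Let $x$ lie in a maximal interval $[t,t')$ of constancy of $h$, and let $\lambda_n(x)$ lie in the plateau $[s,s')$. Then $s'>\lambda_n(t)$, so $s'\ge t+w_n/2$ by the definition of $\lambda_n(t)$. Similarly $s\le t'-w_n/2$. For large $n$ the two intervals therefore overlap in length at least $w_n/2$. As $nw_n\to\infty$, the overlap contains a grid interval $W$ with $|W|\ge w_n/4$.

Since $h=h(x)$ on $W$, we have $|\mu_W(f)-f(x)|\le2\delta$. With (9), this yields

$$\|\hat f_n\circ\lambda_n-f\|_\infty\le4\sqrt{\gamma_n/w_n}+2\delta .$$

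Hence $\limsup\rho_S(\hat f_n,f)\le2\delta$, and $\delta$ was arbitrary. □
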